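# The price of skipping observations in quickest change detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Veeravalli showed that a generalized CuSum detector can skip a fixed fraction of pre-change observations at a bounded cost in delay, provided the post-change family has a least favorable member. We remove this hypothesis: one sampling rule, depending only on the pre-change law, works for every detector and every post-change law. We then determine what skipping costs. We characterize the sampling rates that permit first-order optimality. We solve the constrained Lorden problem exactly when the post-change law is known or stochastically least favorable. For an arbitrary family we determine the minimax number of lost post-change observations up to universal constants. For exponential families we find the sharp, iterated-logarithmic cost of not knowing the size of the change.

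## 1. Setting and previous results

The observations $X_1,X_2,\dots$ are independent and take values in a standard Borel space. Under $\mathsf P^Q_\nu$, $\nu\ge0$, the first $\nu$ have the known law $P$ and the rest have law $Q$. Under $\mathsf P_\infty$ there is no change. We write $I(Q)=D(Q\|P)$, and use $P,Q,E_P,E_Q$ also for i.i.d. sequences.

A *policy* $\Psi$ chooses $S_t\in\{0,1\}$ from the past and fresh independent randomness, and sees $X_t$ only if $S_t=1$. Let $\mathcal F_t$ be generated by everything seen or drawn through slot $t$. The policy raises an alarm at a stopping time $\tau\ge1$, having taken $K=\sum_{t\le\tau}S_t$ samples. A *detector* is a policy that samples every slot. Put

$$W_Q=\sup_\nu\operatorname{ess\,sup}\mathsf E^Q_\nu[(\tau-\nu)^+\mid\mathcal F_\nu],\qquad C_Q=\sup_\nu \mathsf E^Q_\nu[\tau-\nu\mid\tau>\nu],$$

$$H_Q=\sup_\nu\operatorname{ess\,sup}\mathsf E^Q_\nu\Big[\sum_{\nu<t\le\tau}(1-S_t)\Bigm|\mathcal F_\nu\Big].$$

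Here $W_Q\ge C_Q$ are the delays of Lorden and Pollak, equal to the WADD and CADD of [1] plus one. The quantity $H_Q$ is the delay spent on skipped slots. For $\gamma>1$ and $0<\beta<1$, let

$$\mathcal C(\gamma,\beta)=\{\Psi:\ \gamma\le \mathsf E_\infty\tau<\infty,\ \ \mathsf E_\infty K\le\beta\,\mathsf E_\infty\tau\}.$$

**The duty cycle.** The paper [1] constrains $\mathrm{PDC}=\limsup_t t^{-1}\mathsf E_\infty\sum_{s\le t}S_s$, with the sampling rule continued after $\tau$. The ratio $\mathsf E_\infty K/\mathsf E_\infty\tau$ is the PDC of the policy restarted after each false alarm. Lower bounds need such a convention, since sampling every slot until $\tau$ and none afterwards gives $\mathrm{PDC}=0$. Theorem 1 meets the constraint both with and without restarts.

**Previous results.** The main theorem of [1] assumes that the post-change family $\mathcal Q$ has a member whose $P$-density $g$ satisfies

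$$E_Q\log g>0\quad\text{for all }Q\in\mathcal Q.\tag{LF}$$

An extension there allows $g$ outside the family. Under (LF), the GDECuSum policy meets any fixed PDC constraint and has no larger false alarm rate than the generalized likelihood ratio (GLR) CuSum. Its delay is larger by at most a constant independent of the threshold. Hence $W_Q\sim\log\gamma/I(Q)$, which is first-order optimal, for finite and one-parameter exponential families.

By Jensen's inequality, no $g$ satisfies (LF) when $P$ is a finite mixture of members of $\mathcal Q$. This already excludes a fair coin whose bias changes to $0.4$ or $0.6$.

The other closest results are these.

- For fixed $\beta$, first-order optimality is known for a single $Q$ [2]. It is also known for the worst case over families with a stochastically least favorable law, by Hou, Bidkhori and Banerjee [3] and, with several experiments, Lubenia and Banerjee [4]. These results match the full-sampling lower bound, which does not involve $\beta$.
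- Chandar and Tchamkerten [5] treat a transient change between two known laws on a finite alphabet. The critical sampling rate there has the order of the reciprocal delay.
- Dynamic sampling for a normal mean, where the rate may be raised without bound, is studied in [6, 7].
- Under full sampling, CuSum is exactly optimal by Moustakides [8]. The robust version is in [9].

To my knowledge, for the present problem no result dispenses with a least favorable law, and neither an exact optimum nor a lower bound involving $\beta$ was known.

## 2. New results

A *gate* is a stopping time $N\in\{1,2,\dots,\infty\}$ of a sequence $y_1,y_2,\dots$ such that $p:=P(N=\infty)>0$. It is an open-ended test of $P$. Lorden [10] used such tests to build detectors. We run one backwards in time to control sampling.

Let $Y_1,Y_2,\dots$ be the samples actually taken. Put $q_0=1$. Put $q_k=1$ if $N$ does not stop when fed $Y_k,Y_{k-1},\dots,Y_1$, and $q_k=0$ otherwise. Given a detector $M$ and $T\ge0$, the policy $\Psi(M,N,T)$ acts as follows.

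- After $k$ samples, it samples each slot with probability $1/(1+Tq_k)$ until the next sample is taken.
- It applies $M$ to $Y_1,Y_2,\dots$ and raises the alarm when $M$ does.

**Theorem 1 (no least favorable law).** *Let $M$ be any detector with $\mathsf E_\infty M<\infty$, let $N$ be any gate, and let $T=(1-\beta)/(\beta p)$. Then $\Psi=\Psi(M,N,T)$ belongs to $\mathcal C(\mathsf E_\infty M/\beta,\beta)$ and has $\mathrm{PDC}\le\beta$. For every $Q$,*

$$H_Q(\Psi)\le\Delta_Q,\qquad W_Q(\Psi)\le W_Q(M)+\Delta_Q,\qquad \Delta_Q:=\frac{1-\beta}{\beta}\cdot\frac{E_QN}{p}.$$

*There is a gate, depending only on $P$, with $p\ge1/2$ and $E_QN<\infty$ for every $Q\ne P$.*

Taking $M$ to be the GLR CuSum gives the guarantees of the main theorem of [1] with no assumption on $\mathcal Q$. The false alarm bound also improves by the factor $\beta$.

**Theorem 2 (the critical sampling rate).** *Let $\gamma\to\infty$ and $\beta=\beta(\gamma)$.*

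*(a) If $\beta\log\gamma\to\infty$, there are policies in $\mathcal C(\gamma,\beta)$, depending only on $P,\gamma,\beta$, with $C_Q\sim W_Q\sim\log\gamma/I(Q)$ for every $Q$ with $0<I(Q)<\infty$.*

*(b) Otherwise, for each such $Q$, every choice of policies in $\mathcal C(\gamma,\beta)$ has $\limsup I(Q)C_Q/\log\gamma>1$.*

Now fix $Q\ll P$ with $Q\ne P$, and put

$$\ell=dQ/dP,\qquad V_0=1,\qquad V_k=\max\{1,V_{k-1}\ell(Y_k)\}.$$

A *CuSum rule* with threshold $b>1$ stops when $V_k>b$, continues when $V_k<b$, and stops with a fixed probability when $V_k=b$. Lorden's $L$-number [11] is

$$L=\exp\Big(-\sum_{n\ge1}\frac{1-\mathrm{TV}(P^n,Q^n)}{n}\Big).$$

**Theorem 3 (the exact optimum).** *Suppose $m:=\beta\gamma>1/P(\ell>1)$. There is a CuSum rule $M^*$ with $E_PM^*=m$. Put $J=\#\{0\le k<M^*:V_k=1\}$ and $T=(\gamma-m)/E_PJ$. Let $\Psi^*$ sample with probability $1/(1+T)$ while $V=1$, sample always while $V>1$, and stop according to $M^*$.*

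*Then $\Psi^*$ minimizes $W_Q$ over $\mathcal C(\gamma,\beta)$, and*

$$\min_{\mathcal C(\gamma,\beta)}W_Q=E_QM^*+\frac{1-\beta}{\beta}\,\kappa(m),\qquad \kappa(m)=\frac{m\,E_QJ}{E_PJ}.$$

*Moreover, $\kappa(m)\le1/L$, and $\kappa(m)\to1/L$ as $m\to\infty$.*

*If $Q\in\mathcal Q$ and $\ell(Y)$ is stochastically at least as large under each $Q'\in\mathcal Q$ as under $Q$, then $\Psi^*$ also exactly minimizes $\sup_{Q'\in\mathcal Q}W_{Q'}$.*

When $I(Q)<\infty$, we have $E_QM^*\sim\log m/I(Q)$ by [10]. Thus, uniformly in $\beta$ as $\beta\gamma\to\infty$,

$$\min_{\mathcal C(\gamma,\beta)}W_Q\sim\frac{\log(\beta\gamma)}{I(Q)}+\frac{1-\beta}{\beta L}.$$

CuSum schemes with two sampling modes are not new [6, 12, 13]. The new points are exact optimality among all policies and the value of the optimum.

For an arbitrary family $\mathcal Q$, let $n(\mathcal Q)\le\infty$ be the least sample size at which some randomized test of $P$ against $\mathcal Q$ has both error probabilities at most $1/4$, uniformly over $\mathcal Q$.

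**Theorem 4 (arbitrary families).** *If $n(\mathcal Q)<\infty$, some gate has $\sup_{Q\in\mathcal Q}\Delta_Q\le3n(\mathcal Q)/\beta$. Conversely, for any $\mathcal Q$ and $\beta\le1/16$, every policy in $\mathcal C(\gamma,\beta)$ has*

$$\sup_{Q\in\mathcal Q}H_Q\ge\frac{\min\{n(\mathcal Q),\lfloor\beta\gamma\rfloor\}}{64\beta}.$$

So, for small $\beta$, a bound on $H_Q$ that is uniform in $Q$ and $\gamma$ is possible exactly when $P$ can be tested against $\mathcal Q$ with finitely many samples.

Finally, let $dP_\theta=e^{\theta x-\chi(\theta)}dP$, where $P$ is a nondegenerate law on $\mathbb R$ and $\chi$ is finite near $[-\theta_0,\theta_0]$. Let $\Theta_\varepsilon$ be either $[\varepsilon,\theta_0]$ or $\{\varepsilon\le|\theta|\le\theta_0\}$. Write $I_\theta=I(P_\theta)$ and $G_\varepsilon=\log\log(1/\varepsilon)$.

**Theorem 5 (the sharp cost of adaptation).** *For every $\delta>0$ and all sufficiently small $\varepsilon$, the following hold.*

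*(a) There is $m_0=m_0(\varepsilon,\delta)$ such that, whenever $\beta\gamma\ge m_0$,*

$$\Big|\inf_{\mathcal C(\gamma,\beta)}\ \sup_{\theta\in\Theta_\varepsilon}I_\theta H_\theta-\frac{1-\beta}{\beta}G_\varepsilon\Big|\le\frac{\delta G_\varepsilon}{\beta}.$$

*(b) If $\gamma\to\infty$, $\beta\gamma\to\infty$ and $\beta\log\log\gamma\to0$, then eventually*

$$\Big|\inf_{\mathcal C(\gamma,\beta)}\ \sup_{\theta\in\Theta_\varepsilon}(I_\theta W_\theta-\log\gamma)-\frac{G_\varepsilon}{\beta}\Big|\le\frac{\delta G_\varepsilon}{\beta}.$$

*The same holds with $C_\theta$ in place of $W_\theta$.*

**Comparison with GDECuSum.** Theorem 5 improves on [1] even where (LF) holds. Take $P_\theta=\mathcal N(\theta,1)$ with $\theta\in[\varepsilon,\theta_0]$. Then (LF) forces the design parameter $\theta^*$ below $2\varepsilon$.

By Wald's identity, a pre-change sampling burst of GDECuSum has mean length at least $(\theta^*/\sqrt{2\pi})/(\theta^{*2}/2)\ge1/(\varepsilon\sqrt{2\pi})$. To obtain $\mathrm{PDC}\le\beta$, its longest sleep must therefore last at least $(1-\beta)/(\beta\varepsilon\sqrt{2\pi})$ slots. One very negative observation triggers that sleep. So its value of $\sup_\theta I_\theta H_\theta$ is at least of order $(1-\beta)/(\beta\varepsilon)$. Theorem 5 replaces $1/\varepsilon$ by $\log\log(1/\varepsilon)$, with the optimal constant.

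**A convention for the proofs.** The decision $S_t$ precedes the observation $X_t$. We may therefore generate the successive samples from an i.i.d. sequence independent of the policy's randomness. After a change we use a fresh i.i.d. sequence with law $Q$. The number of samples taken up to the alarm is then a randomized stopping time of the sample sequence.

## 3. Proof of Theorem 1

Forgetting old samples can only increase $q_k$. Precisely, for $j\le k$,

$$q_k\le\mathbf 1\{N\text{ does not stop on }Y_k,\dots,Y_{j+1}\}.\tag{1}$$

If $Y_{j+1},\dots,Y_k$ are i.i.d. with law $R$, the right side has mean $R(N>k-j)$.

**False alarms and duty cycle.** Let $J=\sum_{k<M}q_k$. Given the samples, the number of slots skipped between samples $k$ and $k+1$ has mean $Tq_k$. Hence $K=M$ and $\mathsf E_\infty\tau=E_PM+TE_PJ<\infty$. We claim that

$$E_PJ\ge p\,E_PM.\tag{2}$$

Cut an infinite i.i.d. $P$ sequence into runs by restarting $M$ whenever it stops. Compute $\tilde q_k$ like $q_k$, but from the current run only. By (1), $\tilde q_k\ge q_k$, so $E_P\tilde q_k\ge P(N>k)\ge p$. By the renewal reward theorem, $n^{-1}\sum_{k<n}E_P\tilde q_k\to E_PJ/E_PM$. This proves (2), and so

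$$\mathsf E_\infty\tau\ge(1+pT)E_PM=E_PM/\beta.$$

For the PDC without restarts, extend $(Y_k)$ to a two-sided i.i.d. sequence. Then $q_k\ge q_k^\infty:=\mathbf 1\{N(Y_k,Y_{k-1},\dots)=\infty\}$. Sample $n$ is taken in slot $n+\sum_{k<n}q_k\zeta_k$, where the $\zeta_k$ are independent geometric variables of mean $T$, independent of $(Y_k)$.

The sequence $q_k^\infty\zeta_k$ is stationary and ergodic with mean $pT$. So the upper limit of the sampled fraction is almost surely at most $1/(1+pT)=\beta$. The reverse Fatou lemma gives $\mathrm{PDC}\le\beta$.

**Delay.** Condition on $\mathcal F_\nu$, on the event that $\tau>\nu$ and $j$ samples have been taken. The detector $M$ sees a change after its $j$th input. Almost surely, it therefore needs at most $W_Q(M)$ further samples on average. By memorylessness of the waits and (1), the mean number of further skipped slots is at most

$$T\sum_{n\ge0}\mathsf E_\nu^Q[q_{j+n}\mid\mathcal F_\nu]\le T\sum_{n\ge0}Q(N>n)=\Delta_Q.$$

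This proves both delay bounds.

**A universal gate.** We use a standard construction. Take countably many $P$-densities $g_i$, not all equal to $1$, and weights $w_i>0$ with $\sum w_i\le1$. For $c>1$ define

$$N_c=\inf\Big\{n:\ w_i\prod_{r\le n}g_i(y_r)\ge c\text{ for some }i\Big\},$$

$$M_c=\inf\Big\{k:\ w_i\prod_{j<r\le k}g_i(Y_r)\ge c\text{ for some }i\text{ and some }0\le j<k\Big\}.$$

**Lemma 6.** *We have $P(N_c=\infty)\ge1-1/c$ and $c\le E_PM_c<\infty$. If $Z=\log g_i(Y)$ has finite mean $\mu>0$ under $Q$, then*

$$W_Q(M_c)\le E_QN_c\le\frac{\log(c/w_i)}{\mu}+\frac{E_QZ^2}{\mu^2}.\tag{3}$$

*Proof.* The first claim follows from Ville's inequality and a union bound.

Let $R_k=\sum_{j<k}\sum_iw_i\prod_{j<r\le k}g_i(Y_r)$. Under $P$, the process $R_k-k$ is a supermartingale, and $R_{M_c}\ge c$. Since $P(N_c\le n)>0$ for some $n$, disjoint blocks of length $n$ show that $M_c$ has a geometric tail. Optional stopping and Fatou's lemma give $E_PM_c\ge c$.

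The first inequality in (3) follows by considering windows that start at the change. The second follows from Wald's identity and Lorden's bound $E(Z^+)^2/\mu$ on the mean overshoot of a random walk [14]. ∎

Fix a countable algebra generating the Borel sets. Let $(g_i)$ list the functions $f/E_Pf$, where $f$ is a positive rational-valued simple function over this algebra. Take $w_i=2^{-i}$. Relative entropy is the supremum of its values on finite partitions from a generating algebra [15]. Hence

$$\sup_iE_Q\log g_i=I(Q).\tag{4}$$

Each $\log g_i$ is bounded, and $I(Q)>0$ when $Q\ne P$. By Lemma 6, $N_2$ is the required gate. This completes the proof of Theorem 1. ∎

Randomized waits are not essential here. If the $i$th wait is replaced by $\lceil iT\rceil-\lceil(i-1)T\rceil$ slots, the same proof works with $\Delta_Q+1$ in place of $\Delta_Q$.

## 4. Proof of Theorem 3

We extend the method of Moustakides [8]. Expectations without subscripts are taken under no change.

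**Existence of $M^*$.** Let $\sigma_b=\inf\{k\ge1:V_k\ge b\}$. Since $P(\ell>1)>0$, its mean is finite. The mean is nondecreasing and left-continuous in $b$. It tends to $1/P(\ell>1)$ as $b\downarrow1$ and to infinity as $b\to\infty$. Its right limit at $b$ is the mean of $\inf\{k:V_k>b\}$. Varying the stopping probability at $b$ fills any jump continuously.

So $M^*$ exists. By the choice of $T$, the policy $\Psi^*$ has $E\tau=\gamma$ and $EK=\beta\gamma$.

The next lemma is essentially from [8]. We include a proof that allows atoms and randomization.

**Lemma 7.** *Let $\varphi:[1,\infty)\to\mathbb R$ be nondecreasing, and let $M\ge0$ be a randomized stopping time with $EM=EM^*$. Then*

$$E\sum_{k<M}\varphi(V_k)\ge E\sum_{k<M^*}\varphi(V_k).$$

*Proof.* Replacing $\varphi$ by $\min(\varphi,\varphi(b))$, we may assume it is bounded. For the chain started at $v\ge1$, put

$$U(v)=E_v\sum_{k<\sigma_b}(\lambda-\varphi(V_k)).$$

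Since $1\le E_v\sigma_b\le E_1\sigma_b$, the function $U$ is bounded, and we can choose $\lambda$ so that $U(b)=0$. Then

$$U(v)=\lambda-\varphi(v)+E_vU(V_1\wedge b).$$

Iterate this identity along the chain truncated at $b$, starting from $v<v'$ with the same samples. The two chains stay ordered. They merge almost surely, because a long run of factors bounded below by a constant greater than $1$ sends both to $b$. Hence $U(v)\ge U(v')$.

It follows that $u(v):=U(v\wedge b)$ is nonnegative, vanishes for $v\ge b$, and satisfies

$$u(v)\ge\lambda-\varphi(v)+E_vu(V_1),$$

with equality for $v\le b$. Optional stopping gives $E\sum_{k<M}(\lambda-\varphi(V_k))\le u(1)$, with equality for $M^*$. The terms in $\lambda$ agree because $EM=EM^*$. ∎

**A bound for every policy.** Let $V^t$ be the CuSum statistic of the samples taken through slot $t$. Put

$$a_0=1,\qquad a_t=S_t\big(1-V^{t-1}\ell(X_t)\big)^+,\qquad \Lambda_{\nu,t}=\prod_{\nu<s\le t,\ S_s=1}\ell(X_s).$$

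Then $V^t=V^{t-1}\Lambda_{t-1,t}+a_t$, so $V^t=\sum_{\nu\le t}a_\nu\Lambda_{\nu,t}$. By change of measure,

$$\mathsf E^Q_\nu[(\tau-\nu)^+\mid\mathcal F_\nu]=E\Big[\sum_{\nu\le t<\tau}\Lambda_{\nu,t}\Bigm|\mathcal F_\nu\Big].$$

Multiply by $a_\nu$, take expectations, and sum over $\nu$. This gives

$$E\sum_{t<\tau}V^t\le W_Q\,E\sum_{\nu<\tau}a_\nu.\tag{5}$$

Every $V^t$ is at least $1$, and every sample count $k<K$ occurs at some $t<\tau$. Hence

$$\sum_{t<\tau}V^t\ge\tau+\sum_{k<K}(V_k-1).\tag{6}$$

With the nonincreasing function $\psi(v)=E_P(1-v\ell)^+$, we also have

$$E\sum_{\nu<\tau}a_\nu\le E\sum_{\nu\le\tau}a_\nu=1+E\sum_{k<K}\psi(V_k).\tag{7}$$

Therefore

$$W_Q\ge\frac{E\tau+E\sum_{k<K}(V_k-1)}{1+E\sum_{k<K}\psi(V_k)}.\tag{8}$$

**Equality for $\Psi^*$.** Use common samples and tie-breaking coins. The remaining number of samples and the remaining number of visits to $1$ are then both nonincreasing in the current value of $V$. The waits are memoryless. So the conditional delay is largest whenever $V^\nu=1$, and

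$$W_Q(\Psi^*)=E_QM^*+TE_QJ.$$

Since $a_\nu>0$ implies $V^\nu=1$, equality holds in (5). It holds in (6) because slots are skipped only when $V=1$. It holds in (7) because $a_\tau=0$. Thus $\Psi^*$ gives equality in (8).

**Optimality.** Take $\Psi\in\mathcal C(\gamma,\beta)$ and put $\gamma'=E\tau\ge\gamma$. Let it also sample, and ignore, each slot it would have skipped, independently with a fixed probability. This changes neither $\tau$ nor $W_Q$. Choose the probability so that $EK=\beta\gamma'$.

Using an independent coin, set $M=K$ with probability $\gamma/\gamma'$, and $M=0$ otherwise. Then $EM=m$. Multiply the numerator and denominator of (8) by $\gamma/\gamma'\le1$ to obtain

$$W_Q(\Psi)\ge\frac{\gamma+E\sum_{k<M}(V_k-1)}{1+E\sum_{k<M}\psi(V_k)}.$$

Apply Lemma 7 with $\varphi(v)=v-1$ and with $\varphi=-\psi$. The ratio is at least its value at $M^*$, which is $W_Q(\Psi^*)$. Substituting $T=m(1-\beta)/(\beta E_PJ)$ gives the stated formula.

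**The constant.** Let $\Lambda_n=\prod_{r\le n}\ell(y_r)$ and $N=\inf\{n:\Lambda_n>1\}$. For this $N$ we have $q_k=\mathbf 1\{V_k=1\}$. The Sparre Andersen identity [16, XII.7] states that, under any i.i.d. law and for $0<z<1$,

$$1-Ez^N=\exp\Big(-\sum_{n\ge1}\frac{z^n}{n}\Pr(\Lambda_n>1)\Big).$$

Zeros of $\ell$ are covered by truncating $\log\ell$ and passing to the limit. Let $z\uparrow1$, after dividing by $1-z$ in the case of $Q$. This gives

$$p=\exp\Big(-\sum_n\frac{P(\Lambda_n>1)}n\Big),\qquad E_QN=\exp\Big(\sum_n\frac{Q(\Lambda_n\le1)}n\Big).$$

Now $P(\Lambda_n>1)+Q(\Lambda_n\le1)=1-\mathrm{TV}(P^n,Q^n)\le(E_P\sqrt\ell)^n$. So both series converge, and $E_QN/p=1/L$.

We have $E_QJ\le\sum_kQ(V_k=1)=E_QN$, and $E_PJ\ge pm$ by (2). Hence $\kappa(m)\le1/L$.

As $m\to\infty$, the threshold tends to infinity, so $E_QJ\to E_QN$. Cutting the samples into blocks of length $n$ and using (1) gives

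$$E_PJ\le(m/n+1)\sum_{k<n}P(N>k).$$

Letting $m\to\infty$ and then $n\to\infty$ shows that $E_PJ/m\to p$. Thus $\kappa(m)\to1/L$.

**The robust statement.** Couple the factors $\ell(Y_k)$ so that they are at least as large under $Q'$ as under $Q$. The same pathwise monotonicity gives $W_{Q'}(\Psi^*)\le W_Q(\Psi^*)$. Every competitor has $W_Q\ge W_Q(\Psi^*)$. ∎

## 5. A stationary change point, and Theorems 2 and 4

Fix $\Psi\in\mathcal C(\gamma,\beta)$ and restart it independently after each alarm. Draw $\nu$ with

$$\Pr(\nu=t)=\mathsf P_\infty(\tau>t)/\mathsf E_\infty\tau,\qquad t\ge0.$$

Given $\nu=t$, draw the history through slot $t$ from $\mathsf P_\infty(\cdot\mid\tau>t)$. Let $\xi$ consist of this history and all later randomization. Supply the later samples from an independent i.i.d. sequence $Y_1,Y_2,\dots$ with law $R$, and call the resulting measure $\mathbb P_R$.

Let $S'_t=S_{\nu+t}$. Let $D$ be the number of slots after $\nu$ up to and including the next alarm. Write $D=K'+H$, where $K'$ counts sampled slots and $H$ skipped slots. Define

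$$B(n,h)=\{S'_1+\dots+S'_h\le n,\ D>h\}.$$

**Lemma 8.**

1. *Under $\mathbb P_P$, the sequence $(S'_t)$ is stationary with mean at most $\beta$, and $\mathbb P_P(D=t)\le1/\gamma$ for every $t$.*
2. *$\mathbb E_QD\le C_Q$ and $\mathbb E_QH\le H_Q$.*
3. *The event $B(n,h)$ depends only on $\xi,Y_1,\dots,Y_n$, and on it $H\ge h-n$.*
4. *If $I(Q)$ and $\mathbb E_QD$ are finite, then $I(Q)\,\mathbb E_QK'\ge\log\gamma-\log(e\,\mathbb E_QD)$.*

*Proof.* The history since the last restart is a regenerative Markov chain. We started it from the normalized occupation measure of one cycle, which is invariant. Also $\mathbb E_PS_1'=\mathsf E_\infty K/\mathsf E_\infty\tau$ and $\mathbb P_P(D=t)=\mathsf P_\infty(\tau\ge t)/\mathsf E_\infty\tau$. This proves part 1.

Part 2 follows by averaging over $\nu$. For part 3, run the policy until $h$ slots have passed or it requests sample $n+1$.

For part 4, Wald's identity shows that $I(Q)\mathbb E_QK'$ is the relative entropy between the laws of $(\xi,Y_1,\dots,Y_{K'})$ under $\mathbb P_Q$ and $\mathbb P_P$. These data determine $D$. By data processing and part 1, this relative entropy is at least $\log\gamma$ minus the $\mathbb P_Q$-entropy of $D$. A positive integer variable of mean $\mu$ has entropy at most $\log(e\mu)$. ∎

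For full sampling, a bound like part 4 and a countable mixture construction appear in Ramdas [17].

**Proof of Theorem 2.** By Lemma 8, whenever $C_Q<\infty$,

$$C_Q\ge\frac{\log\gamma-\log(eC_Q)}{I(Q)}+\mathbb E_QH.\tag{9}$$

In particular, $\liminf I(Q)C_Q/\log\gamma\ge1$ always holds.

For (a), apply Theorem 1 to $M_\gamma$ and $N_2$, built from the densities in (4). Then $\Delta_Q=O(1/\beta)=o(\log\gamma)$. By (3), $\limsup W_Q/\log\gamma\le1/E_Q\log g_i$ whenever this denominator is positive. Now use (4).

For (b), pass to a subsequence on which $\beta\log\gamma$ is bounded. Put $h=\lfloor1/(2\beta+2/\gamma)\rfloor$, which is eventually at least a positive constant times $\log\gamma$. The event $B(0,h)$ depends only on $\xi$, and has probability at least $1-\beta h-h/\gamma\ge1/2$. So $\mathbb E_QH\ge h/2$, and (9) gives the claim. ∎

**Proof of Theorem 4.** Apply a test attaining $n(\mathcal Q)$ to successive blocks of that length. If it is randomized, attach an independent uniform variable to each sample. Let $N$ stop when rejections first outnumber acceptances. Comparison with simple random walks gives $P(N<\infty)\le1/3$ and $E_QN\le2n(\mathcal Q)$ for $Q\in\mathcal Q$. Thus $E_QN/p\le3n(\mathcal Q)$.

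For the converse, let $n=\min\{n(\mathcal Q),\lfloor\beta\gamma\rfloor\}$, which we may assume is positive, and let $h=\lfloor n/(8\beta)\rfloor$. Consider the test that accepts $P$ on $B(n-1,h)$. It uses $n-1$ samples, with $\xi$ as its randomization. Its type I error is at most

$$\beta h/n+h/\gamma\le1/4.$$

Since $n-1<n(\mathcal Q)$, some $Q\in\mathcal Q$ has $\mathbb P_Q(B(n-1,h))>1/4$. For that $Q$,

$$H_Q\ge\frac{h-n+1}{4}\ge\frac14\Big(\frac n{8\beta}-n\Big)\ge\frac{n}{64\beta}.\qquad∎$$

## 6. Proof of Theorem 5

On $[-\theta_0,\theta_0]$, the function $\chi''$ lies between two positive constants. Hence $I_\theta\asymp\theta^2$.

### Upper bounds

Iterated logarithms in open-ended tests go back to Farrell [18] and Robbins [19]. We use a geometric grid.

Fix $0<\eta<1$ and consider the parameters $\pm\theta_0(1+\eta)^{-i}$, $i\ge1$. For each $0<|\theta|\le\theta_0$, some grid point $u$ satisfies $1/(1+\eta)\le u/\theta\le1$, with index

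$$i\le1+\frac{\log(\theta_0/|\theta|)}{\log(1+\eta)}.$$

Put $Z=uY-\chi(u)$. The function $u\mapsto u\chi'(\theta)-\chi(u)$ is concave, vanishes at $0$, and has maximum $I_\theta$ at $\theta$. So $I_\theta/(1+\eta)\le E_\theta Z\le I_\theta$, and $E_\theta Z^2=O(\theta^2)$. If $u$ has weight $w$, then (3) gives

$$I_\theta E_\theta N_c\le(1+\eta)\log(c/w)+O(1),\tag{10}$$

where the constant depends only on the family.

For the gate, take weights proportional to $i^{-1-\eta}$ and $c=1/\eta$. Then $p\ge1-\eta$, and on $\Theta_\varepsilon$,

$$I_\theta\Delta_\theta\le\frac{1-\beta}{\beta}\cdot\frac{(1+\eta)^2G_\varepsilon+O_\eta(1)}{1-\eta}.$$

With $\eta$ small, Theorem 1 gives the upper bound in (a).

For the detector, use a second grid of ratio $1+1/\log\gamma$. Put equal weights on the $O_\varepsilon(\log\gamma)$ points needed for $\Theta_\varepsilon$, and take $c=\gamma$. By (3) and (10),

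$$I_\theta W_\theta(M_\gamma)\le\log\gamma+O_\varepsilon(\log\log\gamma)$$

uniformly on $\Theta_\varepsilon$. In the regime of (b), the error term is $o(1/\beta)$. Theorem 1 now gives the upper bound in (b).

### Lower bounds

The proof has two ingredients. First, the sampling rate of any policy is nearly stable over some long range of time scales. Second, within that range the policy cannot tell when it ought to sample faster.

We use Bishop's upcrossing inequality [20]. For an integrable stationary sequence $(f_t)$, the expected number of times its running averages cross from below $a$ to above $a'>a$ is at most $E(f_1-a)^+/(a'-a)$.

**Lemma 9.** *For each $\eta\in(0,1)$ there is an integer $r$ with the following property. Let $A_h$ be the average of the first $h$ terms of a nonnegative stationary sequence of mean at most $1$. Among any $r$ disjoint nonempty finite intervals of positive integers, some interval $\mathcal I$ satisfies*

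$$E\frac1{A^*+\eta}\ge1-3\eta,\qquad A^*=\max_{h\in\mathcal I}A_h.$$

*Proof.* For an interval with first element $h_0$, consider the event

$$\{A_{h_0}\le\eta^{-2},\ A^*>A_{h_0}+\eta\}.$$

On it, within that interval, the averages upcross $(k\eta/3,(k+1)\eta/3)$ for some integer $1\le k\le3\eta^{-3}+1$. By Bishop's inequality, the probabilities of these $r$ events sum to at most $(3\eta^{-3}+1)\cdot3/\eta$. For $r$ large, one of them is at most $\eta^2$.

For that interval, Markov's inequality gives $\Pr(A^*>A_{h_0}+\eta)\le2\eta^2$. By Jensen's inequality,

$$E\frac1{A^*+\eta}\ge E\frac1{A_{h_0}+2\eta}-\frac{2\eta^2}{2\eta}\ge\frac1{1+2\eta}-\eta\ge1-3\eta.\qquad∎$$

Fix $\eta\in(0,1/10)$ and the corresponding $r$. Fix $\Psi\in\mathcal C(\gamma,\beta)$ and use the construction of Section 5. Below, how small $\varepsilon$ must be depends only on $\eta$ and the family.

**Step 1: choosing the scales.** Put $n_0=0$ and

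$$s=\big\lfloor(\log(1/\varepsilon))^{1-\eta}\big\rfloor,\qquad\theta_j=s^{-j},\qquad n_j=\Big\lfloor\frac{(1-\eta)\log s}{I_{\theta_j}}\Big\rfloor\qquad(1\le j\le rs).$$

Since $rs\log s=o(\log(1/\varepsilon))$, all $\theta_j$ lie in $\Theta_\varepsilon$ for small $\varepsilon$. Also $n_1\ge1/\eta$ and $n_{j+1}/n_j\asymp s^2$.

Split the indices into $r$ groups of $s$ consecutive integers. To the group $\{j',\dots,j''\}$ attach the integer interval

$$\big[\lceil\eta n_{j'}/\beta\rceil,\ \lceil n_{j''}/(\eta\beta)\rceil\big].$$

These intervals are disjoint for small $\varepsilon$. Apply Lemma 9 to $(S'_t/\beta)$ under $\mathbb P_P$. It selects a group $\mathcal J$, with interval $\mathcal I$ and maximum $A^*$.

**Step 2: the scales cannot be detected.** Let $\Lambda_j$ be the likelihood ratio of $P_{\theta_j}$ to $P$ for $Y_1,\dots,Y_{n_j}$. We claim that, for small $\varepsilon$,

$$\mathbb E_P\Big|\frac1s\sum_{j\in\mathcal J}\Lambda_j-1\Big|\le\eta^2.\tag{11}$$

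Let $\tilde\Lambda_j$ be the same likelihood ratio using only samples $n_{j-1}+1,\dots,n_j$. By independence and Pinsker's inequality,

$$\mathbb E_P|\Lambda_j-\tilde\Lambda_j|\le\sqrt{2n_{j-1}I_{\theta_j}}=O(\sqrt{\log s}/s).$$

Under $\mathbb P_P$, the $\tilde\Lambda_j$ are independent with mean $1$. Under $\mathbb P_{\theta_j}$, the variable $\log\tilde\Lambda_j$ has mean at most $(1-\eta)\log s$ and variance $O(\log s)$. With $z=s^{1-\eta/2}$, Chebyshev's inequality gives

$$\mathbb E_P[\tilde\Lambda_j;\ \tilde\Lambda_j>z]=\mathbb P_{\theta_j}(\tilde\Lambda_j>z)=O\Big(\frac1{\eta^2\log s}\Big).$$

The average of the truncated variables $\tilde\Lambda_j\mathbf 1\{\tilde\Lambda_j\le z\}$ has $\mathbb P_P$-variance at most $z/s$. All three errors tend to zero as $s\to\infty$, uniformly over the groups. This proves (11).

**Step 3: counting skipped slots.** Assume $\beta\gamma\ge m_0:=2n_{rs}/\eta^3$. By Lemma 8, $\mathbb P_P(D\le\max\mathcal I)\le\eta^2$.

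For $x\in[\eta,1/\eta]$ and $j\in\mathcal J$, put $h=\lceil xn_j/\beta\rceil\in\mathcal I$ and $B_j(x)=B(n_j,h)$. If $A^*\le1/(x+\eta)$, the number of samples in the first $h$ slots is at most

$$\beta hA^*\le\frac{xn_j+1}{x+\eta}\le n_j.$$

So the event $\{A^*\le1/(x+\eta),\ D>\max\mathcal I\}$ is contained in every $B_j(x)$, $j\in\mathcal J$.

By Lemma 8, $\mathbb P_{\theta_j}(B_j(x))=\mathbb E_P[\Lambda_j;B_j(x)]$. Combining this with (11) gives

$$\frac1s\sum_{j\in\mathcal J}\mathbb P_{\theta_j}(B_j(x))\ge\mathbb P_P\Big(\frac1{A^*+\eta}\ge x+\eta\Big)-2\eta^2.$$

On $B_j(x)$ we have $\beta(H/n_j+1)\ge x$. Integrate over $x\in[\eta,1/\eta]$ and use $1/(A^*+\eta)\le1/\eta$:

$$\frac1s\sum_{j\in\mathcal J}\beta\Big(\frac{\mathbb E_{\theta_j}H}{n_j}+1\Big)\ge\mathbb E_P\frac1{A^*+\eta}-4\eta\ge1-7\eta.$$

Hence some $j$ has $\mathbb E_{\theta_j}H\ge n_j(1-\beta-7\eta)/\beta$. For small $\varepsilon$, we also have $n_jI_{\theta_j}\ge(1-3\eta)G_\varepsilon$. Therefore some $\theta\in\Theta_\varepsilon$ satisfies

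$$I_\theta\,\mathbb E_\theta H\ge\frac{1-\beta-10\eta}{\beta}\,G_\varepsilon.\tag{12}$$

Since $H_\theta\ge\mathbb E_\theta H$ and $\eta$ is arbitrary, this proves the lower bound in (a).

**Step 4: total delay.** Take the $\theta$ in (12). If $I_\theta C_\theta>\log\gamma+G_\varepsilon/\beta$, the lower bound in (b) already holds. Otherwise, in the regime of (b),

$$\log(eC_\theta)=O_\varepsilon\big(\log\log\gamma+\log(1/\beta)\big)=o(1/\beta),$$

uniformly over policies. Then (9) and (12) give

$$I_\theta W_\theta\ge I_\theta C_\theta\ge\log\gamma+(1-10\eta-o(1))\frac{G_\varepsilon}{\beta}.$$

This proves (b) for both delay criteria. ∎

## 7. Scope

The exact optimum in Theorem 3 concerns Lorden's criterion. We do not determine the exact optimum for Pollak's. The universal gate involves countably many statistics, and we make no computational claim for it. For a family of $d$ laws with $P$-densities, the gate $N_2$ with equal weights is recursive: it samples slowly exactly when all $d$ statistics $V_k$ are below $2d$.
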